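\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, hyperref, enumitem, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\lcm{lcm}
\newcommand{\sk}{{\lambda/\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\title{Long orbits of rowmotion on standard Young tableaux via counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Elizalde--Striker rowmotion on standard Young tableaux of square or staircase shape has orbits whose size is exponential in the side length, whereas promotion on these shapes has order at most twice the number of cells. On rectangles, the largest orbit is superpolynomial as soon as both sides grow.

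The proof has two ingredients. The first is a statistic, defined for every graded shape, that is conserved by the square of rowmotion. The second is a description of rowmotion, on most tableaux where this statistic equals one, as a pair of counters running at the two ends of a lattice path.

We also determine the graded shapes on which rowmotion and promotion have the same orbit structure, show that rowmotion on the weak order of $\mathcal{S}_n$ has order at least $2^{cn^2}$, and prove that the largest rowmotion orbit over all skew shapes with $n$ cells has size $(n!)^{1-o(1)}$.
\end{abstract}

\section{Introduction}

Rowmotion is best known for the posets on which it has small order, such as root posets and products of two chains \cite{AST,SW}. Barnard \cite{Barnard} extended it to semidistributive lattices, and Elizalde and Striker \cite{ES} recently used this framework to obtain a rowmotion map $\rho$ on standard Young tableaux of any skew shape. Their map includes rowmotion on Type $A$ root posets and on the weak order of the symmetric group.

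On two-row shapes, $\rho$ has the same orbit structure as promotion. Promotion remains well behaved on all rectangles and staircases, where its order divides twice the number of cells \cite{Haiman,StanleyPE}. Computations in \cite[Sec.~5.1]{ES} suggest that rowmotion does not: for example, it has order $25{,}225{,}200$ on the shape $(4,3,2,1)$. Thomas and Williams \cite[Sec.~7.11]{TW} had observed similar growth for the weak order. Elizalde and Striker ask on which shapes the order of $\rho$ is small, and on which shapes its orbit structure is that of promotion. To our knowledge, no superpolynomial lower bound was known for rectangles, staircases, or the weak order.

The goal of this paper is to prove such bounds for all three families and to explain where the long orbits come from. Our main result, Theorem~\ref{thm:main}, shows that the $k\times k$ square and the staircase with $k$ rows have orbits of size $2^{k-O(\log k)}$, and that the $k\times m$ rectangle with $3\le k\le m$ has an orbit of size at least $(1+m/k)^{k/2}/(40(k+m))$.

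The first step is to find a conserved quantity. Color the cells of a rectangle or staircase like a checkerboard, and call a pair of cells containing $i$ and $i+1$ a ladder if $i+1$ is in a higher row than $i$. We show in Theorem~\ref{thm:conserved} that the number of ladders joining two white cells, minus the number joining two black cells, is invariant under $\rho^2$. This holds for every graded shape. After a shift, the statistic has the same distribution as the number of ascents, and it is a form of the descent number for the rank-parity labelings of Br\"and\'en \cite{Branden}. Its extreme values give an orbit of size at most two, which we use in Corollary~\ref{cor:promotion} to settle the comparison with promotion for all graded shapes.

The next value of the statistic is attained by tableaux that correspond to lattice paths. Rowmotion usually changes only a few steps at each end of the path, by a rule resembling binary addition. We prove that in every orbit a carry must eventually reach the middle of the path. Since few paths allow this, there are few orbits, and so the orbits are long.

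In two cases we can follow the counters exactly. On the weak order of $\mathcal{S}_n$ they give orbits of size $4(2^i-1)$ for all $i<n/2$, so the order of rowmotion eventually exceeds $n!$ (Theorem~\ref{thm:weak}). On certain disconnected shapes they give a single orbit of size $(n!)^{1-o(1)}$, which is best possible up to the $o(1)$ (Theorem~\ref{thm:factorial}).

Section~\ref{sec:background} recalls the definition of $\rho$. Section~\ref{sec:conserved} introduces the conserved statistic, and Section~\ref{sec:paths} contains the lattice path description and the proof of the main theorem. The exact orbit sizes are computed in Section~\ref{sec:exact}. We close with some open problems in Section~\ref{sec:open}.

\section{Background on chutes, ladders, and rowmotion}\label{sec:background}

We draw shapes in English notation, write $(i,j)$ for the cell in row $i$ and column $j$, and order cells coordinatewise. The directions northeast and southwest are always meant strictly, so two cells are incomparable exactly when one is northeast of the other. Let $\delta_k=(k,k-1,\dots,1)$.

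Let $T\in\SYT(\sk)$ have $n$ cells, and let $C_i$ be the cell containing $i$. A \emph{step} of $T$ is a pair $(C_i,C_{i+1})$. It is a \emph{ladder} if $C_{i+1}$ is northeast of $C_i$, and a \emph{chute} if $C_{i+1}$ is southwest of $C_i$. Any other step joins two adjacent cells. The number of ladders is denoted by $\asc(T)$.

A cell is \emph{between} the ends of a ladder or chute if it is northeast of one end and southwest of the other. It is \emph{early} if its entry is smaller than the entries at both ends. In \cite{ES}, each ladder and chute is drawn as the lattice path separating the early cells between its ends from the others. Accordingly, a ladder of $T$ \emph{equals} a chute of $T'$ if they have the same two ends and the same early cells between them.

\begin{theorem}[{\cite[Thm.~3.8, Cor.~3.9, Def.~3.11]{ES}}]\label{thm:ES}
For every $T\in\SYT(\sk)$, there is a unique $\rho(T)\in\SYT(\sk)$ whose chutes are the ladders of $T$. The map $\rho$ is a bijection.
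\end{theorem}

On the shape $\delta_n/\delta_{n-1}$, the map $\rho$ is Barnard's rowmotion on the weak order of $\mathcal{S}_n$ \cite[Cor.~4.5, Thm.~4.14]{ES}. We write $M(\sk)$ for the largest size of an orbit of $\rho$ on $\SYT(\sk)$.

Promotion, denoted by $\partial$, slides entries along a chain of cells called the promotion path, and decreases the entry of every other cell by one; see \cite{StanleyPE}. We will use the following fact.

\begin{proposition}[{\cite[Lem.~4.8, Cor.~4.21]{ES}}]\label{prop:thin}
A skew shape has no three pairwise incomparable cells if and only if it has at most two rows, has at most two columns, or is contained in a hook or a reverse hook. On these shapes, $\rho$ and $\partial$ have the same orbit structure.
\end{proposition}

\section{A conserved statistic on graded shapes}\label{sec:conserved}

A shape is \emph{graded} if all its maximal chains have the same number of cells, say $r+1$. Throughout this section, $\sk$ is graded and has $n$ cells. Fix a rank function $y$ that equals $p$ on minimal cells, equals $q=p+r$ on maximal cells, and increases by one along cover relations.

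Given a residue $\eps$ modulo $2$, call an integer \emph{active} if it is congruent to $\eps$, and \emph{passive} otherwise. A cell $C$ is active or passive according to the integer $y(C)-1$. A step between two cells of the same kind is necessarily a ladder or a chute.

\begin{definition}
The \emph{cost} of a step is
\begin{itemize}
\item $1$ if it joins an active cell and a passive cell;
\item $0$ if it is a ladder joining two active cells or a chute joining two passive cells;
\item $2$ otherwise.
\end{itemize}
Define $d_\eps(T)$ so that the total cost of the steps of $T$ is $r+2d_\eps(T)$.
\end{definition}

\begin{theorem}\label{thm:conserved}
For every $T\in\SYT(\sk)$,
$$d_{\eps+1}(\rho(T))=d_\eps(T)\qquad\text{and}\qquad d_0(T)+d_1(T)=n-1-r.$$
In particular, $d_\eps(\rho(T))=n-1-r-d_\eps(T)$, and $d_\eps$ is invariant under $\rho^2$.
\end{theorem}

\begin{proof}
We use the words active and passive with respect to $\eps$. Let $L_a$ and $L_p$ count the ladders of $T$ joining two active and two passive cells, respectively. Define $K_a$ and $K_p$ in the same way for chutes, and let $X$ count the remaining steps. Then
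$$r+2d_\eps(T)=X+2K_a+2L_p,\qquad r+2d_{\eps+1}(T)=X+2L_a+2K_p.$$
The right-hand sides add up to $2(n-1)$, which proves the second identity.

Now count the ends of steps at active cells. Each cell is an end of two steps, except that one is missing at $C_1$ and one at $C_n$. These two cells have ranks $p$ and $q$, so $\kappa=X+2L_a+2K_a$ does not depend on $T$. Eliminating $X$ gives
$$r+2d_\eps(T)=\kappa+2L_p-2L_a,\qquad r+2d_{\eps+1}(T)=\kappa+2K_p-2K_a.$$
The first identity follows because the chutes of $\rho(T)$ are the ladders of $T$.
\end{proof}

Next we describe the tableaux on which $d_\eps$ is small. The argument is the usual one from the theory of $P$-partitions.

\begin{definition}\label{def:layering}
A \emph{layering} is a strictly order-preserving map $\ell$ from the cells to $\mathbb{Z}$ with $\ell\equiv y-1\pmod 2$. It is \emph{$d$-bounded} if $y-1\le\ell\le y-1+2d$. The \emph{levels} of $\ell$ are its fibers. Let $T(\ell,\eps)$ be the tableau obtained by filling the levels in increasing order, the active ones from southwest to northeast and the passive ones from northeast to southwest.
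\end{definition}

Writing $\ell=y-1+2g$ identifies $d$-bounded layerings with order-preserving maps $g$ to $\{0,1,\dots,d\}$.

\begin{lemma}\label{lem:layerings}
For every $T$, the number $d_\eps(T)$ is a nonnegative integer. The number of $d$-bounded layerings $\ell$ with $T(\ell,\eps)=T$ is $\binom{n+d-d_\eps(T)}{n}$.
\end{lemma}

\begin{proof}
A map $\ell\equiv y-1\pmod 2$ is a layering with $T(\ell,\eps)=T$ if and only if, for all $i$, the difference $\ell(C_{i+1})-\ell(C_i)$ is at least the cost of the step $(C_i,C_{i+1})$. Indeed, these inequalities say that $\ell$ weakly increases along $T$ and that each level is traversed by ladders or by chutes, according to its parity.

If we take equality in all of them, the total cost is $\ell(C_n)-\ell(C_1)$. This is congruent to $r$, and it is at least $r$ because $\ell$ increases strictly along a maximal chain.

A layering with $T(\ell,\eps)=T$ is $d$-bounded exactly when $\ell(C_1)\ge p-1$ and $\ell(C_n)\le q-1+2d$. Altogether we have $n+1$ inequalities, whose slacks are arbitrary nonnegative even integers with sum $2(d-d_\eps(T))$.
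\end{proof}

Comparing with \cite[Thm.~3.15.8]{EC1} shows that $d_\eps$ is equidistributed with $\asc$. Thus, Theorem~\ref{thm:conserved} realizes the symmetry of this distribution by rowmotion; see \cite{Elizalde} for earlier bijective proofs of the symmetry on rectangles and staircases.

There is only one $0$-bounded layering, so there is a unique tableau $S_\eps$ with $d_\eps(S_\eps)=0$. It traverses the ranks in alternating directions. By Theorem~\ref{thm:conserved}, $\rho(S_\eps)=S_{\eps+1}$.

\begin{corollary}\label{cor:promotion}
On a graded shape, rowmotion and promotion have the same orbit structure if and only if the shape has at most two rows, has at most two columns, or is contained in a hook or a reverse hook.
\end{corollary}

\begin{proof}
Rowmotion has the orbit $\{S_0,S_1\}$. If the orbit structures agree, then $\partial^2(T)=T$ for some $T$. Every cell must then lie on the promotion path of $T$ or of $\partial(T)$, since otherwise its entry would drop by two. So the shape is a union of two chains, and it has no three pairwise incomparable cells. Both directions now follow from Proposition~\ref{prop:thin}.
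\end{proof}

\section{Rowmotion as a two-sided counter on lattice paths}\label{sec:paths}

We can now state our main theorem. Its proof occupies the rest of the section.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item There is a constant $c>0$ such that, for all $k\ge1$,
$$M(k^k)\ge c\,\frac{2^k}{k^{3/2}}\qquad\text{and}\qquad M(\delta_k)\ge c\,\frac{2^k}{k^{5/2}}.$$
For both shapes, the proportion of tableaux with $d_0(T)=1$ whose orbit has size at least $2^k/k^3$ tends to $1$ as $k\to\infty$.
\item For $3\le k\le m$,
$$M(m^k)\ge\frac{1}{40(k+m)}\left(1+\frac mk\right)^{k/2}.$$
\end{enumerate}
\end{theorem}

The bound in (b) exceeds any fixed power of the number of cells once $k$ is large enough, uniformly in $m\ge k$.

\subsection{From lattice paths to tableaux}

Let $N=k+m$. To the cell $(i,j)$ of the $k\times m$ rectangle, assign the coordinates
$$(x,y)=(k+j-i,\ i+j-k-1).$$
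Then $(x',y')$ is northeast of $(x,y)$ if and only if $x'-x>|y'-y|$. From now on, the words left, right, above and below refer to these coordinates.

Fix $p$ and $q$ with $-k<p\le\min(0,m-k)$ and $\max(0,m-k)\le q<m$. The cells with $p\le y\le q$ form a graded shape with rank function $y$, which we call a \emph{slab}. Rectangles, staircases, and the shapes $\delta_k/\delta_{k-1}$ are slabs.

A \emph{point} is a pair $(x,h)$ of integers with $x+h$ even and
$$|h|\le x,\qquad |h-(m-k)|\le N-x,\qquad p-1\le h\le q+1.$$
We picture the cell $(x,y)$ as a diamond whose bottom and top corners are the points $(x,y-1)$ and $(x,y+1)$. A \emph{path} is a walk on the points from $(0,0)$ to $(N,m-k)$ with moves $\U=(1,1)$ and $\D=(1,-1)$. We identify it with a word $w$ having $m$ letters $\U$ and $k$ letters $\D$. Paths correspond to order ideals of the slab, by taking the cells below the path.

Represent each cell below $w$ by its bottom corner and each cell above $w$ by its top corner. This is a bijection between the cells and the points not on $w$. The height of the representing point is a $1$-bounded layering, and every $1$-bounded layering arises from a unique path. Denote the associated tableau by $T(w,\eps)$. It reads the points off the path from the bottom up, going left to right on active levels and right to left on passive levels. The \emph{first} and \emph{last} cells of a level are its leftmost and rightmost ones.

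By Lemma~\ref{lem:layerings}, exactly $n+1$ paths give $S_\eps$, where $n$ is the number of cells. The other paths are in bijection with the tableaux satisfying $d_\eps(T)=1$.

\subsection{The flip rule}

Cut $w$ at its vertices of active height. This divides it into pairs of letters, with possibly a single letter at each end. A factor $\U\D$ is a \emph{peak} and a factor $\D\U$ is a \emph{valley}. To \emph{flip} one is to replace it by the other. If its endpoints have height $H\in[p,q]$, then a flip moves one cell of rank $H$, called the cell of the peak or valley, to the other side of the path. This cell is on level $H-1$ for a peak and on level $H+1$ for a valley.

Let $(|H|,H)$ be the last vertex of $w$ that has active height and lies on one of the lines $h=\pm x$. The \emph{left plateau} of $w$ is the maximal, possibly empty, sequence of peaks and valleys that starts at this vertex, and $H$ is its \emph{height}. The \emph{right plateau} is defined symmetrically from the other end of $w$.

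A word is \emph{plain} if it is a constant word followed by an alternating word, where either may be empty. The \emph{head} of $w$ is its longest plain prefix together with the next two letters, as far as they exist. The \emph{tail} is defined symmetrically from the right. We say that $w$ is \emph{separated} if its head and tail are disjoint. A plain word followed by at most two letters and then by the reverse of a plain word is never separated.

\begin{definition}\label{def:Phi}
For a separated path $w$, define $\Phi_\eps(w)$ as follows.
\begin{itemize}
\item In the left plateau, flip the pairs from left to right, stopping after the first peak has been flipped or when the plateau ends.
\item In the right plateau, flip the pairs from right to left, stopping after the first valley encountered has been flipped or when the plateau ends.
\end{itemize}
A plateau whose height is not in $[p,q]$ is left unchanged.
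\end{definition}

The \emph{left flips} take place inside the head and the \emph{right flips} inside the tail, so they do not interfere. Each of the two rules is the increment of a binary counter.

For example, take the $4\times4$ square, $\eps=0$, and $w=\U\D\,\D\U\,\U\D\,\D\U$. Then $\Phi_0(w)=\D\U\,\D\U\,\U\D\,\U\D$, and
$$T(w,0)=\begin{array}{|c|c|c|c|}\hline1&2&6&9\\\hline3&5&7&13\\\hline4&10&12&14\\\hline8&11&15&16\\\hline\end{array}
\quad\xrightarrow{\ \rho\ }\quad
\begin{array}{|c|c|c|c|}\hline1&3&4&8\\\hline2&5&7&11\\\hline6&10&12&15\\\hline9&13&14&16\\\hline\end{array}=T(\Phi_0(w),1).$$
To show that this happens in general, we need to understand the steps from one level to the next.

\begin{lemma}\label{lem:turn}
Let $h$ be active, and suppose that levels $h-1$ and $h$ are nonempty. The first cell $u$ of level $h-1$ is southwest of the first cell $v$ of level $h$ if and only if the left plateau has height $h$ and contains a peak. In that case, $u$ is the cell of its first peak.
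\end{lemma}

\begin{proof}
If $w$ avoids the point $(|h|,h)$, then this point represents $v$. So $v$ is in the first column or the last row of the rectangle, and no cell is southwest of it.

Otherwise, starting from $(|h|,h)$, the path has some number of valleys and then a pair $Z\ne\D\U$ beginning at a vertex $(x_0,h)$. This pair exists because level $h$ is nonempty. All the points of height $h-1$ to the left of $x_0$ are on $w$, so $u$ has abscissa at least $x_0+1$.

If $Z$ is $\U\U$ or $\D\D$, then $v$ has abscissa $x_0+2$, so $u$ is not southwest of $v$. If $Z=\U\D$, then $u=(x_0+1,h)$, while $v$ has abscissa at least $x_0+4$ and rank $h\pm1$, so $u$ is southwest of $v$. This last case occurs exactly when the left plateau has height $h$ and contains a peak.
\end{proof}

Horizontal and vertical reflections take slabs to slabs, up to translation. Hence Lemma~\ref{lem:turn} also holds with level $h+1$ and valleys in place of level $h-1$ and peaks, and both versions have mirror images for last cells and the right plateau.

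\begin{proposition}\label{prop:rule}
If $w$ is separated, then $\rho(T(w,\eps))=T(\Phi_\eps(w),\eps+1)$.
\end{proposition}

\begin{proof}
Let $w'=\Phi_\eps(w)$, $T=T(w,\eps)$ and $T'=T(w',\eps+1)$. Active and passive will always refer to $\eps$. We show that the ladders of $T$ are the chutes of $T'$.

The paths $w$ and $w'$ have the same active vertices, so they have the same active levels and their plateaus occupy the same positions. A cell changes sides with respect to an active level $h$ only if it is flipped in a plateau of height $h$. Steps inside a passive level are chutes in $T$ and ladders in $T'$, and can be ignored. Three kinds of steps remain.

\paragraph{Steps inside an active level.}
Consecutive cells of an active level $h$ form a ladder in $T$ and a chute in $T'$. In both tableaux, a cell between them is early if and only if its level is below $h$. A flipped cell of rank $h$ is to the left or to the right of all the cells on level $h$, so it is not between them. Hence the ladder equals the chute.

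\paragraph{Steps between adjacent levels.}
Let $h$ be a nonempty active level, with first cell $v$. The steps to consider at $v$ come from the first cell of level $h-1$ in $T$, and go to the first cell of level $h+1$ in $T'$.

By Lemma~\ref{lem:turn}, $T$ has such a ladder exactly when the left plateau of $w$ has height $h\in[p,q]$ and contains a peak. By the reflected lemma, $T'$ has such a chute exactly when the left plateau of $w'$ has height $h\in[p,q]$ and contains a valley. These conditions are equivalent by Definition~\ref{def:Phi}, and the first peak of the former plateau has the same cell $u$ as the first valley of the latter. No cell between $u$ and $v$ is on level $h$ or is a flipped cell of rank $h$. So the ladder equals the chute. The steps at the last cell of level $h$ are handled symmetrically.

\paragraph{Steps that skip a level.}
If level $h$ is empty for a path, then the path consists of a constant word, a sequence of peaks and valleys with endpoints at height $h$, and another constant word. Levels $h-1$ and $h+1$ consist of the cells of these peaks and of these valleys, respectively. For the separated path $w$, the sequence cannot have the form $(\U\D)^a(\D\U)^b$ or $(\D\U)^a(\U\D)^b$.

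Suppose first that $h$ is active. Then the cell $u$ of the first peak of $w$ is to the left of the cell $v$ of the last valley, and $T$ has a ladder from $u$ to $v$. In $w'$, these are the cells of the first valley and the last peak, so $T'$ has a chute from $v$ to $u$. No cell between them is flipped, so the ladder equals the chute. In particular, the neighbors of an empty active level are nonempty for both paths, so no step skips two levels.

Now suppose that $h$ is passive. A step of $T$ that skips level $h$ goes from the last peak to the first valley. It is a ladder only if the sequence is $(\U\D)^a(\D\U)^b$, which was excluded.

A step of $T'$ that skips level $h$ goes from the first peak to the last valley of the corresponding sequence in $w'$. It is a chute only if this sequence is $(\D\U)^a(\U\D)^b$ with $a,b\ge1$. Cutting at the active vertices, $w'$ would then consist of a constant word, a left plateau having only peaks, the pair $\U\U$, a right plateau having only valleys, and a constant word. By Definition~\ref{def:Phi}, each plateau of $w$ would have only peaks or only valleys. But then $w$ would not be separated.
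\end{proof}

\subsection{Carries reach every position}

Suppose that $d_\eps(T)=1$. By Theorem~\ref{thm:conserved}, for every $t\in\mathbb{Z}$ there is a unique path $w_t$ such that $\rho^t(T)=T(w_t,\eps+t)$. The sequence $(w_t)$ is periodic.

\begin{proposition}\label{prop:reach}
For every $1\le s\le N$, there is some $t$ such that position $s$ belongs to the head or the tail of $w_t$.
\end{proposition}

\begin{proof}
Suppose not. Then every $w_t$ is separated, and $w_{t+1}=\Phi_{\eps+t}(w_t)$ by Proposition~\ref{prop:rule}. All left flips occur before position $s$, and all right flips after it. We locate a flip by the abscissa of its middle vertex.

Some left flip must occur. Otherwise, all the $w_t$ would begin with the same word $\U^a\D$ or $\D^a\U$, where $a\ge1$. Its last two letters form a peak or valley at height $\pm(a-1)$, which lies in $[p,q]$. At a time when this height is active, they form the first pair of the left plateau, and they are flipped.

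Let $x$ be the largest abscissa at which a left flip ever occurs. By periodicity, at some time $t$ a valley at $x$ is flipped into a peak. Then $w_t$ begins with a constant word followed by $(\D\U)^e$, where $e\ge1$ and the last of these valleys is at $x$. Let $H\in[p,q]$ be the height of the plateau. The next two letters belong to the head and are not flipped, so they are $\U\U$ or $\D\D$.

If they are $\U\U$, then $w_{t+1}$ begins with the same constant word followed by $(\U\D)^e\U\U$. At time $t+1$, the left plateau has height $H+1$, and it consists of valleys up to and including one at $x+1$. We have $H+1\le q$ because the path reaches height $H+2$. So there is a left flip at $x+1$, a contradiction.

If they are $\D\D$, cut $w_t$ according to the parity $\eps+t-1$ of the previous time. Its left plateau now has height $H-1$, and it consists of peaks up to and including one at $x+1$. We have $H-1\ge p$ because the path reaches height $H-2$. The left flips that took $w_{t-1}$ to $w_t$ form an initial segment of this plateau, which either is the whole plateau or ends with a valley of $w_t$. Again there is a left flip at $x+1$, a contradiction.
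\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{X}=\{T:d_0(T)=1\}$, so that $|\mathcal{X}|$ is the number of paths minus $n+1$. Suppose that $\mathcal{B}$ is a set of paths that meets the sequence $(w_t)$ of every $T\in\mathcal{X}$. Then at most $2|\mathcal{B}|$ orbits meet $\mathcal{X}$. Hence at most $2|\mathcal{B}|R$ elements of $\mathcal{X}$ lie in orbits of size at most $R$, and
\begin{equation}\label{eq:count}
M(\sk)\ge\frac{|\mathcal{X}|}{2|\mathcal{B}|}.
\end{equation}

For (a), we may assume that $k\ge3$. Here $N=2k$. By Proposition~\ref{prop:reach}, we can take $\mathcal{B}$ to be the set of paths whose head or tail contains position $k$. Such a path has a plain prefix of length $k-2$, or its reverse has one of length $k-1$. A nonempty plain word is determined by its length and its maximal constant prefix, so there are $2j$ plain words of length $j\ge1$. Thus,
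$$|\mathcal{B}|\le2(k-2)2^{k+2}+2(k-1)2^{k+1}\le12k\,2^k.$$
The number of paths is $\binom{2k}{k}=\Theta(4^k/k^{1/2})$ for the square and $\frac1{k+2}\binom{2k+2}{k+1}=\Theta(4^k/k^{3/2})$ for the staircase. All the claims in (a) follow.

For (b), let $i=\lceil k/2\rceil$ and $j=\lfloor k/2\rfloor$. Let $\mathcal{B}$ be the set of paths whose $i$th letter $\D$ is in the head or the tail. If a sequence $(w_t)$ avoided $\mathcal{B}$, then by Proposition~\ref{prop:rule} this letter would never move, contradicting Proposition~\ref{prop:reach}.

Suppose that the $i$th $\D$ is in the head. Deleting the last two letters of the prefix that ends there leaves a plain word with $i-1$ or $i-2$ letters $\D$, and this plain word determines the prefix. It is either empty or has one of $N$ possible maximal constant prefixes. Once these data and the number of letters $\D$ are fixed, there are at most two choices for its length. So there are at most $2(2N+1)\le5N$ prefixes. The rest of the path has $j$ letters $\D$, and it can be chosen in at most $\binom{m+j}{j}$ ways. The same bound holds for the tail, since $i-1\le j$. Therefore, $|\mathcal{B}|\le10N\binom{m+j}{j}$.

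On the other hand, $\binom Nk=\sum_a\binom ka\binom ma\ge2(km+1)$ for $m\ge k\ge3$, so $|\mathcal{X}|\ge\frac12\binom Nk$. By~\eqref{eq:count},
$$M(m^k)\ge\frac1{40N}\prod_{a=j+1}^k\frac{m+a}{a}\ge\frac1{40N}\left(1+\frac mk\right)^{k/2}.\qedhere$$
\end{proof}

\section{Exact orbit sizes}\label{sec:exact}

\subsection{The weak order}

For the slab $\delta_n/\delta_{n-1}$, the counters can also be followed when they meet.

\begin{theorem}\label{thm:weak}
Let $n\ge4$. For every $1\le i<n/2$, rowmotion on the weak order of $\mathcal{S}_n$ has an orbit of size $4(2^i-1)$. Its order is at least $2^{(3/(4\pi^2)-o(1))n^2}$.
\end{theorem}

\begin{proof}
Encode a path by a word $u\in\{0,1\}^n$, listing the cells from left to right and writing $0$ for those below the path. The tableau $T(u,1)$ reads the $0$s and then the $1$s, both from left to right. The tableau $T(u,0)$ does the same from right to left. Comparing ladders with chutes gives three rules.
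\begin{enumerate}[label=(\roman*)]
\item For any word $v$, we have $\rho(T(1^a\,0\,v\,1\,0^b,0))=T(0^a\,1\,v\,0\,1^b,1)$. The only ladder of the first tableau and the only chute of the second both join the two cells surrounding $v$.
\item If $u$ is not of the form $0^a1^b$ or $1^a0^b$, then $\rho(T(u,1))=T(u,0)$. The relevant ladders and chutes join consecutive occurrences of the same letter.
\item For $a,b\ge1$, we have $\rho(T(1^a0^b,1))=T(0^a1^b,0)$. The relevant ladders and chutes join neighbors among the first $a$ cells and among the last $b$ cells.
\end{enumerate}
The words having a $0$ before a $1$ index distinct tableaux $T(u,0)$, each with one ladder. On these words, $\rho^2$ acts by the substitution in (i), except that an output $1^a0^b$ is replaced by $0^a1^b$.

Start at $0^i1^{n-i}$. The first $i$ letters count up in binary from $0^i$ to $1^i$, the last $i$ letters count down from $1^i$ to $0^i$, and the middle letters do not change. After $2^i-1$ applications of $\rho^2$, the output is $1^{n-i}0^i$, which is replaced by $0^{n-i}1^i$. In the same way, after $2^i-1$ further applications the output is $1^i0^{n-i}$, which is replaced by the starting word. The intermediate words have a $1$ before a $0$, so this is the first return.

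Odd powers of $\rho$ give tableaux with one chute, and hence with $n-2\ne1$ ladders. Thus, the orbit has size $4(2^i-1)$.

It follows that the order is divisible by $\lcm\{2^i-1:i<n/2\}$. Let $c_i$ be the value at $2$ of the $i$th cyclotomic polynomial. By M\"obius inversion, the exponent of an odd prime $b$ in $c_i$ is the number of $e\ge1$ such that $2$ has order $i$ modulo $b^e$. So the least common multiple equals $\prod_{i<n/2}c_i$. Finally,
$$c_i\ge2^{\varphi(i)}\prod_{j\ge1}(1-2^{-j})>2^{\varphi(i)-2}\qquad\text{and}\qquad\sum_{i<n/2}\varphi(i)\sim\frac{3}{\pi^2}\left(\frac n2\right)^2,$$
where $\varphi$ is Euler's function.
\end{proof}

\subsection{Orbits of nearly factorial size}

Adding a long row stops one of the two counters, and lets the other one run in a larger base. For $a,d\ge1$, let $\theta_{a,d}$ be the skew shape consisting of isolated cells $z_1,\dots,z_a$, listed from northeast to southwest, and a row $c_1,\dots,c_{2d+1}$ to the southwest of all of them.

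\begin{theorem}\label{thm:factorial}
Rowmotion on $\SYT(\theta_{a,d})$ has an orbit of size $2(d+1)^a$. Consequently, the maximum of $M(\sk)$ over all skew shapes with $n$ cells is $(n!)^{1-o(1)}$.
\end{theorem}

For $0\le j<d$, let $\sigma_j$ act on words in $\{0,\dots,d\}^*$ as follows. It changes the first $j$ into $j+1$, and it changes every $j+1$ to the left of this letter into $j$. If there is no $j$, it changes every $j+1$ into $j$. Let $g=\sigma_0\sigma_1\cdots\sigma_{d-1}$, where $\sigma_{d-1}$ is applied first.

The next proof is the standard transitivity argument for automorphisms of rooted trees \cite{Nekrashevych}. The recursion that appears in it is the one governing carries in the rational base $(d+1)/d$; compare \cite{AFS}.

\begin{lemma}\label{lem:odometer}
For every $a\ge0$, the map $g$ acts as a single cycle on the words of length $a$.
\end{lemma}

\begin{proof}
Each $\sigma_j$ is a bijection, and $\sigma_i$ commutes with $\sigma_j$ when $|i-j|\ge2$. Let $\alpha_j=\sigma_0\cdots\sigma_{j-1}$, $\beta_j=\sigma_{j+1}\cdots\sigma_{d-1}$, and $g_j=\alpha_j\beta_j=\beta_j\alpha_j$. Separating the first letter of a word, we have
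$$g(j\cdot u)=(j+1)\cdot g_j(u)\quad\text{for }j<d,\qquad g(d\cdot u)=0\cdot g(u).$$
Since $\alpha_j\beta_{j-1}=g$, and $\alpha_0$ and $\beta_{d-1}$ are the identity, we get $g_{d-1}\cdots g_1g_0=g^{d-1}$. Thus, $g$ permutes the first letters cyclically, and
$$g^{d+1}(0\cdot u)=0\cdot g^d(u).$$
If $g$ is a single cycle on the words of length $a-1$, then so is $g^d$, because $d$ is coprime to $(d+1)^{a-1}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
For $u\in\{0,\dots,d\}^a$, let $B_j$ list the cells $z_i$ with $u_i=j$ by increasing $i$, and let $\overline{B}_j$ be its reverse. Define two tableaux by listing their cells in the order of their entries:
\begin{align*}
X(u)&=B_0\,c_1\,c_2\,B_1\,c_3\,c_4\cdots c_{2d}\,B_d\,c_{2d+1},\\
Y(u)&=c_1\,\overline{B}_0\,c_2\,c_3\,\overline{B}_1\,c_4\cdots c_{2d}\,c_{2d+1}\,\overline{B}_d.
\end{align*}
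These $2(d+1)^a$ tableaux are distinct. The ladders of $Y(u)$ are the steps within the segments $c_{2j+1}\overline{B}_j$, and the chutes of $X(u)$ are the steps within the segments $B_jc_{2j+1}$. In both cases, a cell $z_i$ between the ends is early if and only if $u_i<j$. So $\rho(Y(u))=X(u)$.

Let $u'=g(u)$. By the definition of $g$, the first occurrence in $u$ of each $j<d$ becomes $j+1$. Every other letter $u_i$ becomes one more than the largest $j<u_i$ occurring before position $i$, or $0$ if there is no such $j$. Hence, for $j<d$, the letter $j$ occurs in $u$ if and only if $j+1$ occurs in $u'$, and their first occurrences are at the same position $h$. Moreover, for $i>h$, we have $u_i\le j$ if and only if $u'_i\le j$.

For each such $j$, the tableau $X(u')$ has a ladder from $c_{2j+2}$ to $z_h$, and $Y(u)$ has a chute from $z_h$ to $c_{2j+2}$. The cells between the ends are the $z_i$ with $i>h$, and we have just seen that the same ones are early. There are no other ladders in $X(u')$ or chutes in $Y(u)$. So $\rho(X(g(u)))=Y(u)$. By Lemma~\ref{lem:odometer}, all the tableaux $X(u)$ and $Y(u)$ form one orbit.

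For the last statement, take $d=\lfloor n/\log n\rfloor$ and $a=n-2d-1$. Then $\log(2(d+1)^a)=(1-o(1))\,n\log n$, while no shape with $n$ cells has more than $n!$ tableaux.
\end{proof}

\section{Open problems and future work}\label{sec:open}

Theorem~\ref{thm:main} only uses tableaux with $d_\eps(T)=1$, and its bounds are exponential in the side length rather than in the number of cells. We have not determined the true size of the largest orbit.

\begin{problem}
How large is the orbit of a uniformly random tableau of square or staircase shape? Does rowmotion on the weak order of $\mathcal{S}_n$ have orbits of superexponential size?
\end{problem}

For a fixed number $k$ of rows our bound is polynomial in $m$, and for $k\in\{3,4\}$ it gives no superlinear growth.

\begin{problem}
For fixed $k\ge3$, is $M(m^k)$ bounded by a polynomial in $m$?
\end{problem}

Finally, gradedness cannot be dropped from Corollary~\ref{cor:promotion}. The shape $(3,2,1)/(1,1)$ has three pairwise incomparable cells, and yet rowmotion and promotion both act on it with a single orbit \cite[Sec.~5.1]{ES}. It remains open whether there are infinitely many such exceptions.

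\end{document}
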